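\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\codim}{\operatorname{codim}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}

\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\renewcommand\theenumi{{\rm (\roman{enumi})}}

\title{Fano manifolds of coindex four and small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp lower bound for the degree of a Fano manifold of Picard
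rank $1$ and coindex $4$, and classify the manifolds whose degree exceeds it
by at most $2$. We also show that, in every dimension, the thirteen standard
families of weighted complete intersections of coindex $4$ are determined
among Fano manifolds by their topology.
\end{abstract}
\maketitle

\section{Introduction}
A \textit{prime Fano manifold} is a smooth complex projective variety $X$
with $\Pic(X)=\ZZ H$ and $-K_X=rH$, where $H$ is ample and $r>0$.
If $\dim X=n$, the number $n+1-r$ is the \textit{coindex} of $X$. We put
\[
d:=H^n,\qquad h:=\dim H^0(X,H),
\]
and call $d$ the \textit{degree} of $X$.

\begin{theorem}[\cite{KO}, \cite{Fujita}, \cite{Mukai}, \cite{Mella}]
\label{thm:known}
A prime Fano manifold of dimension $n\ge 3$ and coindex at most $3$ is
determined up to deformation by its dimension, coindex and degree.
\end{theorem}

The classification in coindex $4$ is open. Its first case is that of prime
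Fano fourfolds of index $1$; see \cite{Kuchle} for the problem of their
geography. In coindex $4$ the Hilbert polynomial depends on both $d$ and $h$,
and the main general result is the existence of a Calabi--Yau section.

\begin{theorem}[\cite{Kawamata}, \cite{Floris}, \cite{Liu}]
\label{thm:ladder}
Let $X$ be a prime Fano manifold of dimension $n\ge4$ and coindex $4$.
Then $h\ge n-2$, and the intersection of $n-3$ general members of $|H|$ is a
normal threefold $T$ with canonical singularities and $K_T\sim0$.
\end{theorem}

We determine the lower boundary of the geography and classify the manifolds
close to it. No assumption is made on the base locus of $|H|$.

\begin{theorem}
\label{thm:main}
Let $X$ be a prime Fano manifold of dimension $n\ge 4$ and coindex $4$. Then
\[
d\ge 3(h-n)-2.
\]
If $d\le 3(h-n)$, then $X$ is isomorphic to one of the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
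\begin{tabular}{r|c|c|p{10.3cm}}
{\rm No.}&$h-n$&$d$&$X$\\ \hline
$1$&$2$&$4$&$X_{2,6}\subset\PP(1^{n+2},3)$\\
$2$&$4$&$10$&a double cover of a smooth linear section of
$\Gr(2,5)\subset\PP^9$ branched along a quartic section; $n\le6$\\ \hline
$3$&$1$&$2$&$X_8\subset\PP(1^{n+1},4)$\\
$4$&$2$&$5$&$X_5\subset\PP^{n+1}$\\
$5$&$3$&$8$&$X_{2,4}\subset\PP^{n+2}$ or $X_{2,2,4}\subset\PP(1^{n+3},2)$\\
\hline
$6$&$1$&$3$&$X_6\subset\PP(1^{n+1},2)$ or $X_{3,6}\subset\PP(1^{n+1},2,3)$\\
$7$&$2$&$6$&$X_{3,4}\subset\PP(1^{n+2},2)$\\
$8$&$3$&$9$&$X_{3,3}\subset\PP^{n+2}$\\
$9$&$4$&$12$&$X_{2,2,3}\subset\PP^{n+3}$\\
$10$&$5$&$15$&the intersection of the cone over $\Gr(2,5)$ in $\PP^{10}$
with a cubic and a linear subspace; $n\le 6$
\end{tabular}
\end{center}
\end{theorem}

For $n=4$ the Riemann--Roch formula turns the inequality into
$c_1^2c_2\le 2c_1^4+44$. Equality holds exactly for Nos.~1 and 2.
Five more families of weighted complete intersections lie above the range of
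Theorem~\ref{thm:main}, and we characterize them as well.

\begin{theorem}
\label{thm:five}
Let $X$ be a prime Fano manifold of dimension $n\ge4$ and coindex $4$.
If the pair $(h-n,d)$ occurs in the following table, then $X$ is isomorphic
to a complete intersection of the indicated type.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|c|l}
{\rm No.}&$h-n$&$d$&$X$\\ \hline
$11$&$-1$&$1$&$X_{6,6}\subset\PP(1^{n-1},2,2,3,3)$\\
$12$&$0$&$1$&$X_{10}\subset\PP(1^{n},2,5)$\\
$13$&$0$&$2$&$X_{4,6}\subset\PP(1^{n},2,2,3)$\\
$14$&$1$&$4$&$X_{4,4}\subset\PP(1^{n+1},2,2)$\\
$15$&$5$&$16$&$X_{2,2,2,2}\subset\PP^{n+4}$
\end{tabular}
\end{center}
\end{theorem}

All fifteen cases occur, by the theorems of Bertini and Lefschetz.
For fixed $n$ each row is one deformation family. In Nos.~5 and 6 the second
model deforms to the first, as in \cite{Mori}, when the variable of largest
weight is added to an equation of the same degree. The thirteen rows other
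than Nos.~2 and 10 include, for $n=4$, all families of smooth well formed
Fano weighted complete intersections of index $1$
\cite{Kuchle}, \cite{PS}.

\begin{corollary}
\label{cor:top}
Let $V$ be a manifold in one of the fifteen families. Every Fano manifold
homeomorphic to $V$ is deformation equivalent to $V$.
\end{corollary}

Several earlier results are close to ours. Nos.~1, 3, 6, 11, 12 and 13 have
$\Delta$-genus $n+d-h\le2$, which is the range studied by Fujita
\cite{Fujita}. Polarized Calabi--Yau threefolds in that range were classified
by Oguiso \cite{Oguiso}. Kanazawa and Wilson \cite{KW} proved
$c_2\cdot H\le 2H^3+40$ for a very ample divisor on a smooth Calabi--Yau
threefold. Rings like those in Proposition~\ref{prop:c0} appear in the study
of surfaces with $p_g=3$ by Horikawa, Dicks and Reid \cite{Reid}.
Results on smooth Calabi--Yau threefolds do not apply directly here, because
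$T$ is not known to be smooth or factorial. For higher Picard rank it can be
singular \cite{HV}.

We therefore work on $X$ itself. Its section ring is factorial, so the image
$Y$ of the map given by $|H|$ lies on no quadric of rank at most $4$.
This restricts $Y$ strongly (Lemmas~\ref{lem:small} and~\ref{lem:genus}).
The main work is to control the base locus (Section~\ref{sec:base}).
When the map is birational, we find the equations of $Y$ and compare Hilbert
series to see that its coordinate ring is the whole section ring. This last
step is used in the same way in \cite{Jiang} and \cite{Prokhorov}.

\section{Preliminaries}
\subsection{Notation}
From now on $X$ is a prime Fano manifold of dimension $n\ge4$ with
$-K_X=(n-3)H$. We write:
\begin{itemize}
\item $c:=h-n-1$ and $m:=d-2c-2$;
\item $R=\bigoplus_{j\ge0}R_j$, where $R_j=H^0(X,jH)$;
\item $\varphi\colon X\dashrightarrow Y\subset\PP^{n+c}$ for the dominant map
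given by $|H|$, and $B$ for the base locus of $|H|$;
\item $\CC[W]$ for the homogeneous coordinate ring of $W\subset\PP^N$, and
$q(W)$ for the dimension of the space of quadratic forms vanishing on $W$.
\end{itemize}
Both theorems are vacuous or trivial for $c<-2$, so we assume $c\ge-2$.

The ring $R$ is factorial since $\Pic(X)=\ZZ H$. By Kodaira vanishing it is
Cohen--Macaulay, and it is Gorenstein with $a$-invariant $3-n$.
Hence its Hilbert series is
\begin{equation}
\label{eq:hilb}
\frac{1+ct+mt^2+ct^3+t^4}{(1-t)^{n+1}}.
\end{equation}
Since $\CC[Y]\subset R$, this gives
\begin{equation}
\label{eq:quadrics}
q(Y)\ge\binom{c+1}{2}-m\qquad\text{for $c\ge0$.}
\end{equation}
Generators and relations of a quotient of $R$ by a homogeneous regular
sequence lift to $R$. In particular, if such a quotient is a complete
intersection, then so is $R$, with equations of the same degrees.

Consider the following condition on an integral nondegenerate variety
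$W\subset\PP^N$:
\begin{equation}
\tag{Q}\label{Q}
\text{$W$ lies on no quadric of rank at most $4$.}
\end{equation}
A quadratic form of rank at most $4$ can be written as
$\ell_1\ell_2-\ell_3\ell_4$ with linear $\ell_i$, and nonzero elements of
$R_1$ are prime. Therefore \emph{$Y$, and every variety containing $Y$,
satisfies \eqref{Q}}. Recall also that a quadric of rank at least $5$ has
factorial coordinate ring.

\begin{theorem}[Castelnuovo, Fano, Eisenbud--Harris; {\cite[Ch.~3]{Harris}}]
\label{thm:cast}
Let $W$ be an integral nondegenerate projective variety of positive
dimension, codimension $e\ge1$ and degree $\delta$. Let
$\Gamma\subset\PP^e$ be a general finite linear section of $W$, with Hilbert
function $h_\Gamma$.
\begin{enumerate}
\item\label{cast:i}
One has $h_\Gamma(i+1)\ge\min(\delta,h_\Gamma(i)+e)$ for $i\ge0$, and
$q(W)\le\binom{e+2}{2}-h_\Gamma(2)$. The genus of a general curve section of
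$W$ is at most $\sum_{i\ge1}(\delta-h_\Gamma(i))$.
\item\label{cast:ii}
If $e\ge4$, $\delta\ge2e+5$ and $h_\Gamma(2)\le2e+2$, then $\Gamma$ lies on a
curve that is contained in all quadrics through $\Gamma$.
\end{enumerate}
\end{theorem}

In case \ref{cast:ii} it follows that $W$ is properly contained in an
irreducible component of the intersection of all quadrics through $W$.

We say that $W$ is of \textit{Grassmann type} if it is a cone, possibly with
empty vertex, over a smooth transversal linear section of
$\Gr(2,5)\subset\PP^9$ of dimension at least $3$. Then $\deg W=5$, and
$\CC[W]$ is factorial by the Lefschetz theorem.

\begin{lemma}
\label{lem:small}
Let $W$ be a variety of codimension $e\ge2$ satisfying \eqref{Q}.
\begin{enumerate}
\item\label{small:i}
One has $\deg W\ge e+2$ and $q(W)\le\binom{e+1}{2}-1$. Equality in the second
bound implies equality in the first.
\item\label{small:ii}
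If $e\ge3$ and $\deg W=e+2$, then $e=3$ and $W$ is of Grassmann type.
\item\label{small:iii}
If $e\le3$ and $q(W)\ge4$, then $W$ is of Grassmann type.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{small:i} A variety of degree $e+1$ is a rational normal scroll or a cone
over the Veronese surface, so it is defined by $2\times2$ minors of linear
forms. Thus $\deg W\ge e+2$. The rest follows from
Theorem~\ref{thm:cast}\ref{cast:i}.

\ref{small:ii} By \cite[Theorem~1.2]{BS}, a variety of degree $e+2$ is either
arithmetically Gorenstein or the projection, from a point, of a variety of
minimal degree $e+2$. In the second case the latter is a scroll, defined by
the minors of a $2\times(e+2)$ matrix. After column operations the entries of
$e$ columns vanish at the center of projection. A minor formed by two of
these columns contradicts \eqref{Q}. So $W$ is arithmetically Gorenstein with
$h$-vector $(1,e,1)$, and $q(W)=\binom{e+1}{2}-1$.

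Suppose $e\ge4$, and take general points $w_1,\dots,w_{e-2}\in W$.
A quadric through a variety of codimension $j$ is singular at a given smooth
point of it after at most $j$ linear conditions. Projecting successively from
the $w_i$, we impose at most $e+(e-1)+\dots+3$ conditions. This leaves a
pencil of quadrics through $W$ that are singular at all the $w_i$.
They contain the linear spaces
\[
\Lambda_i=\langle T_{w_i}W,\,w_1,\dots,w_{e-2}\rangle,\qquad i=1,2,
\]
of codimension $3$. We have $\Lambda_1\ne\Lambda_2$. Otherwise the projection
of $W$ to $\PP^3$ from $\langle T_{w_1}W,w_3,\dots,w_{e-2}\rangle$ would have
zero differential at the general point $w_2$, and $W$ would be degenerate.

Choose independent linear forms such that $\Lambda_1$ is given by
$u_1,\dots,u_j,a_1,\dots,a_{3-j}$ and $\Lambda_2$ by
$u_1,\dots,u_j,b_1,\dots,b_{3-j}$, where $j\le2$. Each member of the pencil is
the sum of an expression $\sum u_i\ell_i$ and a bilinear form in $a$ and $b$.
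For some member the bilinear form is degenerate. That member is a sum of two
products of linear forms, contrary to \eqref{Q}.

Hence $e=3$. By \cite{BE}, $W$ is defined by the five Pfaffians of a skew
$5\times5$ matrix of linear forms. Let $L\subset\wedge^2\CC^5$ be the space of
linear relations between its entries. If $L$ contained a nonzero decomposable
vector, then one entry would vanish in a suitable basis, and some Pfaffian
would have rank at most $4$. So $\PP(L)$ misses the dual Grassmannian, which
has codimension $3$. Thus $\dim L\le3$, and $L$ defines a smooth transversal
section of $\Gr(2,5)$, over which $W$ is a cone.

\ref{small:iii} By \ref{small:i} we have $e=3$, and $\deg W\le6$ by
Theorem~\ref{thm:cast}\ref{cast:i}. Some quadric through $W$ is singular at a
general point $w\in W$. The projection of $W$ from $w$ is a divisor on a
quadric of rank at least $5$, so it has even degree. Hence $\deg W-1$ is even
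and \ref{small:ii} applies.
\end{proof}

\section{The fundamental map}
\subsection{}
\label{setup}
Let $\sigma\colon\tilde X\to X$ be a log resolution of the base ideal of $|H|$
that is an isomorphism over $X\setminus B$. We denote pull-backs of $H$ by the
same letter and write
\[
H\sim M+F,\qquad F=\sum m_iE_i.
\]
Here $|M|$ defines a morphism $\pi\colon\tilde X\to Y$, the $E_i$ are the
$\sigma$-exceptional divisors, and $m_i\ge1$. Put $s_i:=H^{n-i}\cdot M^i$.
Then
\[
s_i-s_{i+1}=H^{n-i-1}\cdot M^i\cdot F\ge0,\qquad s_i^2\ge s_{i-1}s_{i+1},
\]
the second inequality being a form of the Hodge index theorem.
If $B\ne\varnothing$ and $b=\codim B$, then intersecting general members of
$|H|$ shows that $s_i=d$ for $i<b$ and $s_b<d$.

The threefold $T$ of Theorem~\ref{thm:ladder} satisfies $H^1(T,\OO_T)=0$ and
$h^0(T,H)=c+4\ge2$. Therefore
\[
\dim B\le2,\qquad \dim Y\ge n-2.
\]
Let $g$ be the geometric genus of a general curve section of $Y$.
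If $\dim Y=n-2$, this curve is dominated by $T$, and so $g=0$.

\begin{lemma}
\label{lem:genus}
Let $k=\dim Y$ and $e=\codim Y$. Let $\tilde Y$ be a resolution of $Y$ and $A$
the pull-back of the hyperplane class.
\begin{enumerate}
\item\label{genus:i}
One has $h^0(\tilde Y,K_{\tilde Y}+(k-1)A)\ge g$. If $g=0$, then
$\deg Y=e+1$.
\item\label{genus:ii}
If $e\ge2$ and $\deg Y\le\frac32e+2$, then either $e=2$ and $Y$ is a normal
complete intersection of two quadrics, or $e=3$ and $Y$ is of Grassmann type.
\end{enumerate}
\end{lemma}

\begin{proof}
Sections of $A$ pull back to sections of $M$, so $h^0(\tilde Y,A)=k+e+1$.
Let $\tilde Y=Y_k\supset\dots\supset Y_1$ be cut out by general members of
$|A|$. Since $X$ dominates $\tilde Y$, we have $H^1(\OO_{\tilde Y})=0$.
Kawamata--Viehweg vanishing then gives
\[
H^1(Y_i,\OO_{Y_i})=H^1(Y_i,K_{Y_i}+(i-2)A)=0\qquad\text{for $i\ge2$.}
\]
Hence $h^0(Y_1,A)=e+2$, and every section of $K_{Y_1}$ lifts to a section of
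$K_{\tilde Y}+(k-1)A$. This proves \ref{genus:i}.

In case \ref{genus:ii} the divisor $A|_{Y_1}$ is nonspecial by Clifford's
theorem. So $\deg Y=e+1+g$, whence $2g-2\le e$. Suppose $g\ge2$, and let
$\Delta$ be a component of a general member of the movable part of
$|K_{\tilde Y}+(k-1)A|$. As $H^1(\OO_{\tilde Y})=0$, we have
$h^0(\Delta)\ge2$. The image of $\Delta$ in $Y$ has dimension $k-1$ and degree
at most $2g-2\le e$. It therefore spans a subspace of dimension at most
$k+e-2$, and $h^0(A-\Delta)\ge2$. Independent sections $u_1,u_2$ of $\Delta$
and $v_1,v_2$ of $A-\Delta$ give the relation
$(u_1v_1)(u_2v_2)=(u_1v_2)(u_2v_1)$, which contradicts \eqref{Q}.

Thus $g\le1$, and $g=1$ by Lemma~\ref{lem:small}\ref{small:i}. A general curve
section of $Y$ is then a smooth elliptic normal curve, so $Y$ is
arithmetically Cohen--Macaulay and normal. If $e=2$, it is an intersection of
two quadrics. If $e\ge3$, apply Lemma~\ref{lem:small}\ref{small:ii}.
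\end{proof}

\begin{lemma}
\label{lem:blowup}
Let $E=E_i$ satisfy $m_i=1$ and $\dim\pi(E)=n-1$, and put $Z=\sigma(E)$.
Over the generic point of $Z$, the divisor $E$ is birational to the
exceptional divisor of the blowup of $Z$, and $\pi$ embeds the general fiber
of the latter linearly. In particular, $E$ has discrepancy $n-1-\dim Z$.
If $Z$ is a point, then it is an isolated point of $B$.
\end{lemma}

\begin{proof}
We work near the generic point of $Z$. Let $\Sigma$ be the center of $E$ on
the blowup of $Z$. Divide the elements of $R_1$ by a local equation of the
exceptional divisor. Since $m_i=1$, some quotient does not vanish on
$\Sigma$. So $\varphi$ is defined at the generic point of $\Sigma$, and
$\dim\Sigma\ge\dim\pi(E)=n-1$. Hence $\Sigma$ is the whole exceptional
divisor. On its fibers the map is given by the linear parts of the sections
in the directions normal to $Z$. As the map is generically finite, these
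linear parts span the conormal space.
\end{proof}

The next two lemmas concern the case $\dim Y<n$.

\begin{lemma}
\label{lem:degone}
Assume that $\dim Y=n-1$ and that a general fiber $C$ of $\pi$ satisfies
$H\cdot C=1$. Then one of the following holds:
\begin{enumerate}
\item
$c=-1$, and $\sigma(C)$ meets $B$ only in an isolated point of $B$;
\item
$g=0$ and $d\ge\deg Y+\sqrt{\deg Y}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F\cdot C=1$. So $C$ meets exactly one exceptional divisor $E$, in one
point $o$. This divisor has coefficient $1$ in $F$ and maps birationally onto
$Y$. With $Z=\sigma(E)$, Lemma~\ref{lem:blowup} gives
\[
\deg K_C=K_{\tilde X}\cdot C=2-\dim Z.
\]
If $Z$ is a point, then $Y$ is linear and (i) holds. Otherwise $Z$ is a
surface and $C$ is an elliptic curve.

In this case let $E\supset\dots\supset S\supset\Gamma$ be cut out by general
members of $|M|$, where $S$ is a surface and $\Gamma$ is a curve. The curve
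$\Gamma$ has genus $g$. By Lemma~\ref{lem:blowup}, $S$ is birational to $Z$,
so $H|_S$ is big. The Hodge index theorem gives
$H\cdot\Gamma\ge\sqrt{\deg Y}$. Since
\[
d>s_{n-2}\ge s_{n-1}+H\cdot\Gamma=\deg Y+H\cdot\Gamma,
\]
it remains to show that $g=0$.

Suppose $g\ge1$. Then $H\cdot\Gamma\ge2$. By successive applications of
Kawamata--Viehweg vanishing, the restriction
\[
H^0\bigl(\tilde X,K_{\tilde X}+E+H+(n-2)M\bigr)\longrightarrow
H^0(\Gamma,K_\Gamma+H)
\]
is surjective. The target has dimension $g-1+H\cdot\Gamma\ge2$. The divisor on
the left is $2H$ plus an exceptional divisor in which $E$ has coefficient
$(n-3)+1-(n-2)=0$. So there is a two-dimensional subspace $U\subset R_2$ no
nonzero element of which vanishes on $Z$.

By Lemma~\ref{lem:genus}\ref{genus:i} there is a nonzero section of
$K_{\tilde Y}+(n-2)A$. Let $\eta\in H^0(X,\Omega^{n-1}_X((n-2)H))$ be its
pull-back. For $u\in U$ and $0\ne x\in R_1$ put
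\[
w(u):=x^2\,\mathrm{d}(u/x^2)\wedge\eta.
\]
Ratios of elements of $R_1$ are functions on $Y$, so $w(u)$ does not depend
on $x$. Hence it is regular outside $B$, and
$w(u)\in H^0(X,K_X+nH)=R_3$.

If $u\ne0$, the function $u/x^2$ on $C$ has a double pole at $o$ and no other
pole. So $w(u)\ne0$, and $w(u)$ vanishes at the three points of order $2$ of
$(C,o)$. As $C$ varies, these points sweep out a divisor $D\subset X$, which is
independent of $u$. Since $D\cdot\sigma(C)\ge3$, we have $D\sim jH$ with
$j\ge3$. Thus $D$ is the divisor of $w(u)$ for every nonzero $u\in U$. This is
impossible, because $w$ is linear and injective on $U$.
\end{proof}

\begin{lemma}
\label{lem:quadric}
If $Y$ is a quadric hypersurface of dimension $k<n$ and $s_k=d$, then $d>4$.
\end{lemma}

\begin{proof}
We have $\codim B\ge k+1$. As a set, $B$ is the intersection of $k+1$ general
members of $|H|$. So it is nonempty of pure codimension $k+1$. Let $U$ be a
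smooth $(k+1)$-dimensional germ transversal to $B$ at a general point.
The elements of $R_1$ define a finite map from $U$ onto the germ $\hat Y$ of the
affine cone over $Y$ at the origin. If it has degree $\nu$, then the above
intersection has multiplicity $2\nu$ at our point. Hence $2\nu\le d$.

If $d\le4$, the normal germ $\hat Y$ is therefore $U$ or the quotient of $U$ by
an involution. A singular quotient of this kind is a hypersurface only if it
is given by a quadratic form of rank $3$. This contradicts \eqref{Q}.
\end{proof}

\subsection{}
When $\varphi$ is generically finite we put
\[
\beta:=d-s_n=d-\deg\varphi\cdot\deg Y.
\]
Thus $\beta=0$ if and only if $B=\varnothing$. Let $\tilde C$ be the
intersection of $n-1$ general members of $|M|$. It is a smooth irreducible
curve, cut out by two general members of $|M|$ on a resolution of $T$.
That resolution has an effective canonical divisor. By adjunction,
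\begin{equation}
\label{eq:genus}
g(\tilde C)\ge s_n+1.
\end{equation}

\begin{lemma}
\label{lem:beta}
Assume that $\varphi$ is generically finite and $\beta\in\{1,2\}$.
Then the base scheme of $|H|$ is finite of length $\beta$, and $Y$ contains a
linear space of dimension $n-1$. The intersection of $n-1$ general members of
$|H|$ is a smooth curve of genus $d+1$, isomorphic to $\tilde C$.
\end{lemma}

\begin{proof}
By the inequalities in \ref{setup} we have $s_{b-1}>s_b>\dots>s_n$.
Hence $\beta\ge\dim B+1$. Suppose $\dim B=1$. Then
$F\cdot\tilde C=s_{n-1}-s_n=1$. So $\tilde C$ meets exactly one exceptional
divisor $E$, in one point, and Lemma~\ref{lem:blowup} applies to $E$.
The intersection of $n-1$ general members of $|H|$ is connected, and it
consists of $\sigma(\tilde C)$ and the curves in $B$. Therefore $\sigma(E)$ is
not an isolated point of $B$. So it is a curve, $E$ has discrepancy $n-2$, and
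\[
\deg K_{\tilde C}=(3-n)(s_n+1)+(n-2)+(n-1)s_n=2s_n+1,
\]
which is absurd.

Thus $B$ is finite, and the intersection of $n$ general members of $|H|$ has
total length $\beta$ along $B$. At a point of $B$ its ideal is
$(t_1,\dots,t_{n-1},t_n^\mu)$ in suitable coordinates, with $\mu\le2$. This
ideal is the base ideal. The exceptional fiber $\PP^{n-1}$ of its blowup is
embedded linearly in $Y$. Moreover, $n-1$ general members meet transversally
at our point. The genus is given by adjunction.
\end{proof}

\section{Base points}
\label{sec:base}
\subsection{}
In this section we assume that
\begin{equation}
\label{eq:range}
c\ge0,\quad\text{and either}\quad d\le3c+3\quad\text{or}\quad
(c,d)\in\{(0,4),(4,16)\}.
\end{equation}

\begin{proposition}
\label{prop:finite}
The map $\varphi$ is generically finite.
\end{proposition}

\begin{proof}
If $\dim Y=n-2$, then $g=0$. So $Y$ has minimal degree and codimension
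$c+2\ge2$, contrary to Lemma~\ref{lem:small}\ref{small:i}.

Suppose $\dim Y=n-1$, so that $\codim Y=c+1$. Let $\delta$ be the $H$-degree of
a general fiber of $\pi$. Then $\delta\deg Y=s_{n-1}\le d$.

If $\delta=1$, then $g=0$ by Lemma~\ref{lem:degone}. By
Lemmas~\ref{lem:genus}\ref{genus:i} and~\ref{lem:small}\ref{small:i}, $Y$ is a
quadric and $c=0$. Lemma~\ref{lem:degone} now gives $d>4$, a contradiction.

Let $\delta\ge2$. If $c\ge1$, then Lemma~\ref{lem:genus}\ref{genus:ii} applies.
It gives $c=1$, $d\ge8$ or $c=2$, $d\ge10$, and both are excluded by
\eqref{eq:range}. If $c=0$, then $Y$ is a quadric and $s_{n-1}=d=4$, contrary
to Lemma~\ref{lem:quadric}.
\end{proof}

\begin{lemma}
\label{lem:bir}
If $\varphi$ is birational, then $c\ge1$, $d\ge3c+2$ and $B=\varnothing$.
\end{lemma}

\begin{proof}
By \eqref{eq:genus} we have $g\ge\deg Y+1$, so $c\ge1$.
Theorem~\ref{thm:cast}\ref{cast:i} gives
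\[
g\le\sum_{i\ge1}\max(\deg Y-1-ic,\,0).
\]
It follows that $\deg Y\ge3c+2$, and that $g=\deg Y+1$ in case of equality.
In particular, $\beta\le2$.

Suppose $\beta>0$. Then $g=d+1\ge\deg Y+2$ by Lemma~\ref{lem:beta}, so
$\deg Y\ge3c+3$. By \eqref{eq:range} we get $c=4$, $d=16$, $\deg Y=15$ and
$g=17$. Let $\Gamma$ be a general finite linear section of $Y$. If
$h_\Gamma(2)\ge10$, then $g\le10+5+1=16$. So $h_\Gamma(2)=9$, and by
Theorem~\ref{thm:cast}\ref{cast:ii} there is a variety $W\supsetneq Y$ with
$q(W)=q(Y)$. Since $q(Y)\ge4$ by \eqref{eq:quadrics}, $W$ is of Grassmann type
by Lemma~\ref{lem:small}\ref{small:iii}. Then $Y$ is cut out on $W$ by a cubic.
Its curve section has arithmetic genus $16<g$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:free}
If $c\ge1$, then $B=\varnothing$.
\end{proposition}

\begin{proof}
Suppose $\beta>0$. By Lemma~\ref{lem:bir} we have $\deg\varphi\ge2$, so
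$\deg Y<d/2$. By \eqref{eq:range} and Lemma~\ref{lem:genus}\ref{genus:ii} there
are three possibilities:
\begin{itemize}
\item $c=1$, $d\le6$, and $Y$ is a quadric;
\item $c=2$, $d\le9$, and $Y$ is a normal intersection of two quadrics;
\item $c=3$, $d\le12$, and $Y$ is of Grassmann type.
\end{itemize}
In all three cases $\beta\le2$. By Lemma~\ref{lem:beta}, $Y$ contains a divisor
$\Pi$ of degree $1$. For $c=1$ and $c=3$ this is impossible, as $\CC[Y]$ is
factorial.

Let $c=2$. Write $\Pi=\{a_1=a_2=a_3=0\}$, and write the equations of $Y$ as
$\sum_i\ell_{ji}a_i=0$, $j=1,2$. The signed $2\times2$ minors $\mu_i$ of the
matrix $(\ell_{ji})$ satisfy $a_i\mu_k=a_k\mu_i$ in $R$. By factoriality there is
$s\in R_1$ with $\mu_i=sa_i$ for all $i$. So the quadratic forms $\mu_i-sa_i$
vanish on $Y$, and the $\mu_i$ vanish on $\Pi$. By the Jacobian criterion $Y$ is
singular along $\Pi$, which contradicts normality.
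\end{proof}

\begin{proposition}
\label{prop:c0}
If $c=0$ and $B\ne\varnothing$, then $d=3$ and
$X\simeq X_{3,6}\subset\PP(1^{n+1},2,3)$.
\end{proposition}

\begin{proof}
Here $Y=\PP^n$ and $2\le\deg\varphi<d\le4$. So Lemma~\ref{lem:beta} applies.
Let $C$ be the smooth curve given by that lemma.

\emph{The case $\beta=2$.} Then $d=4$, and $C$ is hyperelliptic of genus $5$
with $H|_C\sim g^1_2+p+p'$, where $p+p'$ is the base divisor. From
$K_C\sim2H|_C$ we get $2p+2p'\sim2g^1_2$. Since $h^0(C,H)=2$, we have
$p+p'\not\sim g^1_2$. So $p$ and $p'$ are distinct Weierstrass points.

We may take $\sigma$ to be the blowup of $p$ and $p'$. Its exceptional divisors
$E$ and $E'$ map isomorphically onto hyperplanes $\Pi$ and $\Pi'$. These
hyperplanes are distinct, because they cut out $2p$ and $2p'$ on $\tilde C$.
For the same reason $E$ is the only divisor dominating $\Pi$. Let $D\in|H|$
correspond to $\Pi$. Then $D$ is prime, and its proper transform $\tilde D$
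satisfies $\dim\pi(\tilde D)\le n-2$. Since $p'\in D$, the set
$\pi(\tilde D\cap E')\subset\Pi'$ has dimension $n-2$. Hence
$\pi(\tilde D)\subset\Pi'$. So $D$ corresponds to $\Pi'$ as well, a
contradiction.

\emph{The case $\beta=1$.} Let $p$ be the base point, and let $x_0,\dots,x_n$ be
a general basis of $R_1$. The equations $x_1=\dots=x_n=0$ define a reduced set
$\Gamma=\{p,p_1,\dots,p_{d-1}\}$. The ring $\bar R=R/(x_1,\dots,x_n)$ embeds in
$\bigoplus_j H^0(\Gamma,jH)$. By \eqref{eq:hilb} its Hilbert function is
\[
1,\ 1,\ d-1,\ d-1,\ d,\ d,\ \dots
\]
Since $K_C+\Gamma\sim3H|_C$, the residue theorem shows that $\bar R_3$ is
defined by one linear relation between the values at the points of $\Gamma$,
with all coefficients nonzero. Thus $\bar R_3$ restricts isomorphically to
$\{p_1,\dots,p_{d-1}\}$, and its elements vanishing at $p$ form a subspace of
dimension $d-2$.

Consequently multiplication by $x_0$ on $\bar R_2$ has a kernel. It is spanned
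by an element $y$ supported at $p$, and
\[
\bar R_3=x_0\bar R_2\oplus\CC z,\qquad z(p)\ne0.
\]
For $j\ge4$ the space $\bar R_j$ is spanned by $x_0^{j-3}\bar R_3$ and a monomial
in $y,z$ divisible by $y$.

If $d=3$, it follows that $R$ is generated by $x_0,\dots,x_n$ and lifts of $y$
and $z$. A Gorenstein ring of codimension $2$ is a complete intersection. By
\eqref{eq:hilb} the two equations have degrees $3$ and $6$.

Suppose $d=4$. Then $\bar R_2=\langle x_0^2,y,u\rangle$ with $u(p)=0$. In
$\bar R$ we have $x_0y=yu=0$ and $u^2\in x_0\bar R_3$. Lift $y,u,z$ to $R$ and put
$P=\CC[x_0,\dots,x_n]$. These relations lift to
\begin{equation}
\label{eq:rel}
\ell_1y+\ell_2u=f,\qquad yu,\ u^2\in P+Py+Pu+Pz.
\end{equation}
Here $f\in P$ is a cubic, $\ell_1\in x_0+\langle x_1,\dots,x_n\rangle$ and
$\ell_2\in\langle x_1,\dots,x_n\rangle$. The values of $1$, $u/x_0^2$, $z/x_0^3$
at $p_1,p_2,p_3$ are linearly independent, and the same is true on nearby
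fibers of $\varphi$. So $1,u,z$ are linearly independent over $P$.

Multiply the first relation in \eqref{eq:rel} by $u$ and substitute the other
two. We obtain
\[
fu=\alpha_0+\alpha_1y+\alpha_2u+\alpha_3z,\qquad
\alpha_i\in(\ell_1,\ell_2)\subset P.
\]
Eliminating $y$ and comparing the coefficients of $u$ gives
$\ell_1(\alpha_2-f)=\ell_2\alpha_1$. The form $\ell_2$ is zero or coprime to
$\ell_1$. In both cases $f=\ell_1q_1+\ell_2q_2$ with quadrics $q_1,q_2\in P$, and
\[
\ell_1(y-q_1)=\ell_2(q_2-u).
\]
Factoriality of $R$ gives $y-q_1\in\ell_2R_1$. Then $y(p)=0$, a contradiction.
\end{proof}

The exception in Proposition~\ref{prop:c0} does occur. An example is given by
$x_0y=f_3(x_1,\dots,x_n)$ and $z^2=y^3+f_6(x_0,\dots,x_n)$ with general $f_3$
and $f_6$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:five}}
The condition $d\le3(h-n)$ reads $d\le3c+3$, and it forces $c\ge0$.
So \eqref{eq:range} covers the range of Theorem~\ref{thm:main} together with
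Nos.~14 and 15. In the first three claims we assume \eqref{eq:range}.
By Section~\ref{sec:base} we may also assume there that $B=\varnothing$, so
that $\varphi$ is a finite morphism.

\begin{claim}
\label{claim:01}
If $c\le1$, then $X$ is one of Nos.~$1$, $3$, $4$, $6$, $7$, $14$.
\end{claim}

\begin{proof}
Let $\bar R$ be the quotient of $R$ by general elements $x_0,\dots,x_n\in R_1$.
It is an Artinian Gorenstein algebra with Hilbert function $(1,c,m,c,1)$, and
$0\le m\le2$.

Let $c=0$. For $m=0,1,2$, Gorenstein duality shows that $\bar R$ is a complete
intersection with generators of degrees $4$; $2$; $2,2$ and relations of
degrees $8$; $6$; $4,4$, respectively. These are Nos.~3, 6 and 14.

Let $c=1$, and let $x\in R_1$ span $\bar R_1$. Suppose $x^2\ne0$ in $\bar R$.
Duality gives $\bar R_3=x\bar R_2$ and $\bar R_4=x\bar R_3$. If $m=1$, then
$\bar R=\CC[x]/(x^5)$, which is No.~4. If $m=2$, then $\bar R$ has two
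generators, of degrees $1$ and $2$. It is a complete intersection, and its
equations have degrees $3$ and $4$. This is No.~7.

Suppose $x^2=0$ in $\bar R$. Then $Y$ is a quadric, so $d$ and $m$ are even.
If $m=0$, then $\bar R=\CC[x,z]/(x^2,z^2)$ with $\deg z=3$, which is No.~1.
If $m=2$, then $x\bar R_2=0$ by duality. Lift a basis of $\bar R_2$ to elements
$y_1,y_2\in R_2$ of trace zero over the normal ring $\CC[Y]$. Then
\[
xy_i=\ell_{i1}y_1+\ell_{i2}y_2+f_i,\qquad
\ell_{ij}\in\langle x_0,\dots,x_n\rangle,\quad f_i\in\CC[Y].
\]
Taking traces gives $f_i=0$. Hence $Y$ lies on the quadric
$(x-\ell_{11})(x-\ell_{22})=\ell_{12}\ell_{21}$, contrary to \eqref{Q}.
\end{proof}

\begin{claim}
\label{claim:double}
If $c\ge2$ and $\varphi$ is not birational, then $X$ is No.~$2$ or the second
model in No.~$5$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:genus}\ref{genus:ii}, either $c=2$ and $Y$ is an intersection
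of two quadrics, or $c=3$ and $Y$ is of Grassmann type. In both cases
$\deg\varphi=2$, the ring $\CC[Y]$ is normal, and $\omega_Y=\OO_Y(1-n)$.
The covering involution gives a decomposition $R=\CC[Y]\oplus R^-$.
By the Hurwitz formula the ramification divisor has an equation $z\in R_2$,
which is semi-invariant and divides every element of $R^-$. Considering a
nonzero element of $R^-$ of least degree, we see that $z\in R^-$.
Hence $R=\CC[Y]\oplus\CC[Y]z$ with $z^2\in\CC[Y]_4$. In particular, $\varphi$ is
flat and so $Y$ is smooth.
\end{proof}

\begin{claim}
\label{claim:bir}
If $c\ge2$ and $\varphi$ is birational, then $X$ is one of Nos.~$5$, $8$, $9$,
$10$, $15$.
\end{claim}

\begin{proof}
We have $\deg Y=d\ge3c+2$. It suffices to show that $Y$ has equations of the
type listed for the given $c$ and $d$. Indeed, the subring $\CC[Y]\subset R$
then has the Hilbert series \eqref{eq:hilb}, so $\CC[Y]=R$ and $X\simeq Y$.

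Let $c=2$. If $d=8$, then $Y$ lies on a quadric by \eqref{eq:quadrics}. The
quadric has factorial coordinate ring, so $Y$ is cut out on it by a quartic.
If $d=9$, then $Y$ lies on no quadric, because its degree is odd. By
\eqref{eq:hilb} it lies on two independent cubics. They are irreducible, and
their intersection has degree $9$, so it equals $Y$.

Let $c=3$, so that $d\in\{11,12\}$. By \eqref{eq:quadrics} we have
$q(Y)\ge14-d\ge2$. Let $W$ be the intersection of two quadrics through $Y$.
By Lemma~\ref{lem:small}\ref{small:i}, a component of $W$ containing $Y$ has
degree $4$. Thus $W$ is integral. A third quadric would give $\deg Y\le8$, so
$d=12$. Now $\dim\CC[W]_3=\dim R_3+1$. Therefore $Y$ lies on a cubic section of
$W$, and the two coincide because their degrees agree.

Let $c\ge4$ and $d\le3c+3$, so that $m\le c+1$. A general finite linear section
$\Gamma$ of $Y$ has $h_\Gamma(2)\le1+c+m\le2c+2$ by \eqref{eq:hilb}.
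By Theorem~\ref{thm:cast}\ref{cast:ii} and \eqref{eq:quadrics} there is a
variety $W\supset Y$ with
\[
\codim W\le c-1,\qquad q(W)=q(Y)\ge\binom c2-1+(c+1-m).
\]
Lemma~\ref{lem:small} shows that $m=c+1$, that $c=4$, and that $W$ is of
Grassmann type. So $d=15$ and $Y$ is a cubic section of $W$. Since $Y\simeq X$
is smooth, it misses the vertex of $W$. Hence the vertex is empty or a point,
and we obtain No.~10.

Finally, let $(c,d)=(4,16)$. Then $q(Y)\ge4$. Let $W$ be a component of the
intersection of all quadrics through $Y$ that contains $Y$. If $W\ne Y$, then
$W$ is of Grassmann type by Lemma~\ref{lem:small}\ref{small:iii}, and $5$
divides $\deg Y$, which is false. So $W=Y$. Then $Y$ is also a component of the
intersection of four general quadrics through it. By B\'ezout's inequality the
degrees of all components of this intersection add up to at most $16$.
Hence the intersection is complete and equal to $Y$.
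\end{proof}

Proposition~\ref{prop:c0} and Claims~\ref{claim:01}--\ref{claim:bir} give the
table in Theorem~\ref{thm:main}. Each of its rows satisfies $d\ge3(h-n)-2$, and
this proves the inequality. It remains to treat Nos.~11, 12 and 13.

\begin{claim}
If $d=1$ and $c=-2$ or $c=-1$, then $X$ is No.~$11$ or No.~$12$, respectively.
\end{claim}

\begin{proof}
A Cohen--Macaulay scheme of $H$-degree $1$ is integral. So we can cut $X$
successively by $n-1$ independent elements of $R_1$. We arrive at an integral
Gorenstein curve $C$ of arithmetic genus $2$ with $\omega_C=\OO_C(2H)$.

If $c=-1$, the remaining section cuts out a reduced point. The corresponding
quotient of $R$ is a graded subring of $\CC[t]$ with Hilbert function
$1,0,1,0,1,1,\dots$. It is therefore $\CC[t^2,t^5]$, a hypersurface of degree
$10$.

Let $c=-2$. The canonical system of an integral Gorenstein curve of positive
genus is free. So we can divide further by two elements of degree $2$. The
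result is an Artinian Gorenstein algebra with Hilbert series $1+2t^3+t^6$.
It is a complete intersection with two generators of degree $3$ and two
relations of degree $6$.
\end{proof}

\begin{claim}
If $(c,d)=(-1,2)$, then $X$ is No.~$13$.
\end{claim}

\begin{proof}
We first show that $B$ is finite. If $\dim Y=n-2$, then $g=0$. So $Y$ is a
quadric and $s_{n-2}=2=d$, contrary to Lemma~\ref{lem:quadric}.
Thus $Y=\PP^{n-1}$, and a general fiber $C$ of $\pi$ has
$H\cdot C=s_{n-1}\in\{1,2\}$.

Suppose $s_{n-1}=1$. From $s_{n-2}^2\ge s_{n-3}s_{n-1}=2$ we get $s_{n-2}=2$, so
$\dim B=1$. The intersection of $n-1$ general members of $|H|$ is connected.
Hence $\sigma(C)$ meets a curve in $B$. This contradicts
Lemma~\ref{lem:degone}, whose second alternative requires $d\ge3$.
So $s_{n-1}=2$ and $B$ is finite.

The quotient $R/(R_1)$ is now a one-dimensional Cohen--Macaulay ring with
Hilbert function $1,0,2,1,2,2,\dots$. Its part of degree $2$ consists of all
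sections of $2H$ on the base scheme, which has length $2$. So it contains a
nonzerodivisor. The quotient by this element is Gorenstein with Hilbert series
$1+t^2+t^3+t^5$. It is therefore $\CC[y,z]/(y^2,z^2)$ with $\deg y=2$ and
$\deg z=3$.
\end{proof}

Theorem~\ref{thm:five} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:top}]
We follow the argument of Hirzebruch and Kodaira \cite{HK}.
Let $V'$ be a Fano manifold homeomorphic to $V$. Then
$\Pic(V')=H^2(V',\ZZ)=\ZZ H'$ with $H'$ ample, and $-K_{V'}=rH'$ with $r>0$.
Comparing second Stiefel--Whitney classes, we find that $r=n-3+2j$ for an
integer $j$. By Riemann--Roch,
\[
\chi(V',tH')=\int_{V'}e^{(t+r/2)H'}\hat A(V').
\]
Rational Pontryagin classes are topological invariants by Novikov's theorem.
As a polynomial in $t+r/2$, the right-hand side is even or odd and has positive
leading coefficient. So it is determined by the topology, whatever the effect
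of the homeomorphism on the orientation and on the generator of $H^2$. Hence
\[
\chi(V',tH')=\chi(V,(t+j)H),
\]
and in particular $\chi(V,jH)=1$. If $j>0$, then
$\chi(V,jH)=h^0(V,jH)\ge n-1>1$. If $j<0$, then $3-n<j<0$ and $\chi(V,jH)=0$ by
Kodaira vanishing. Thus $j=0$. So $V'$ has coindex $4$ and the same $d$ and $h$
as $V$. By Theorems~\ref{thm:main} and~\ref{thm:five} it belongs to the same
family.
\end{proof}

\begin{thebibliography}{KW14}

\bibitem[BE77]{BE}
D.~Buchsbaum and D.~Eisenbud.
Algebra structures for finite free resolutions, and some structure theorems
for ideals of codimension $3$.
\textit{Amer. J. Math.} 99 (1977), 447--485.

\bibitem[BS07]{BS}
M.~Brodmann and P.~Schenzel.
Arithmetic properties of projective varieties of almost minimal degree.
\textit{J. Algebraic Geom.} 16 (2007), 347--400.

\bibitem[Flo13]{Floris}
E.~Floris.
Fundamental divisors on Fano varieties of index $n-3$.
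\textit{Geom. Dedicata} 162 (2013), 1--7.

\bibitem[Fuj90]{Fujita}
T.~Fujita.
\textit{Classification theories of polarized varieties}.
London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[Har82]{Harris}
J.~Harris.
\textit{Curves in projective space}. With the collaboration of D.~Eisenbud.
Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[HK57]{HK}
F.~Hirzebruch and K.~Kodaira.
On the complex projective spaces.
\textit{J. Math. Pures Appl.} 36 (1957), 201--216.

\bibitem[HV11]{HV}
A.~H\"oring and C.~Voisin.
Anticanonical divisors and curve classes on Fano manifolds.
\textit{Pure Appl. Math. Q.} 7 (2011), 1371--1393.

\bibitem[Jia22]{Jiang}
C.~Jiang.
Characterizing terminal Fano threefolds with the smallest anti-canonical
volume, II. arXiv preprint, 2022.

\bibitem[Kaw00]{Kawamata}
Y.~Kawamata.
On effective non-vanishing and base-point-freeness.
\textit{Asian J. Math.} 4 (2000), 173--181.

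\bibitem[KO73]{KO}
S.~Kobayashi and T.~Ochiai.
Characterizations of complex projective spaces and hyperquadrics.
\textit{J. Math. Kyoto Univ.} 13 (1973), 31--47.

\bibitem[K\"uc97]{Kuchle}
O.~K\"uchle.
Some remarks and problems concerning the geography of Fano $4$-folds of index
and Picard number one.
\textit{Quaestiones Math.} 20 (1997), 45--60.

\bibitem[KW14]{KW}
A.~Kanazawa and P.~M.~H. Wilson.
Trilinear forms and Chern classes of Calabi--Yau threefolds.
\textit{Osaka J. Math.} 51 (2014), 203--213.

\bibitem[Liu19]{Liu}
J.~Liu.
Second Chern class of Fano manifolds and anti-canonical geometry.
\textit{Math. Ann.} 375 (2019), 655--669.

\bibitem[Mel99]{Mella}
M.~Mella.
Existence of good divisors on Mukai varieties.
\textit{J. Algebraic Geom.} 8 (1999), 197--206.

\bibitem[Mor75]{Mori}
S.~Mori.
On a generalization of complete intersections.
\textit{J. Math. Kyoto Univ.} 15 (1975), 619--646.

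\bibitem[Muk89]{Mukai}
S.~Mukai.
Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$.
\textit{Proc. Nat. Acad. Sci. U.S.A.} 86 (1989), 3000--3002.

\bibitem[Ogu91]{Oguiso}
K.~Oguiso.
On polarized Calabi--Yau $3$-folds.
\textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 38 (1991), 395--429.

\bibitem[Pro22]{Prokhorov}
Yu.~Prokhorov.
$\mathbb{Q}$-Fano threefolds of Fano index thirteen. arXiv preprint, 2022.

\bibitem[PS20]{PS}
V.~Przyjalkowski and C.~Shramov.
Bounds for smooth Fano weighted complete intersections.
\textit{Commun. Number Theory Phys.} 14 (2020), 511--553.

\bibitem[Rei89]{Reid}
M.~Reid.
Surfaces with $p_g=3$, $K^2=4$ according to E.~Horikawa and D.~Dicks.
Lecture notes, 1989.

\end{thebibliography}

\end{document}
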